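\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\a{{\mathfrak a}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\k{{\mathfrak k}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\t{{\mathfrak t}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\W{{\mathcal W}}
\def\F{{\mathcal F}}
\def\Wa{\widehat{\mathcal W}}
\def\oO{\overline{\Omega}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Complex convexity beyond the crown]{The complex convexity theorem beyond the crown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the complex convexity theorem of Gindikin--Kr\"otz and Kr\"otz--Otto from the crown to all of $G_\C/K_\C$: on every $K$-orbit, each branch of the imaginary part of the logarithm of the Iwasawa projection has convex range, and we determine this range. Inside the crown we also refine the theorem to Schubert varieties.
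\end{abstract}
\maketitle

\section{Introduction}

Let $G=NAK$ be a connected semisimple Lie group inside a simply connected complexification $G_\C$, and let $\tilde a:N_\C A_\C K_\C\to A_\C$ be the multi-valued middle projection. Write $\Sigma\subseteq\a^*$ for the restricted root system and $\W$ for its Weyl group, and put
$$\Omega=\{X\in\a:|\alpha(X)|<\tfrac\pi2\ \forall\alpha\in\Sigma\},\qquad
\Lambda=\{X\in\a:\alpha(X)\in\pi\Z\ \forall\alpha\in\Sigma\}.$$
The complex convexity theorem says that
\begin{equation}\label{old}
\Im\log\tilde a(K\exp(iX))=\conv(\W.X)\qquad(X\in\Omega).
\end{equation}
Gindikin and Kr\"otz \cite{GK} proved ``$\subseteq$'', and Kr\"otz and Otto \cite{KO} proved equality.

For a general $x\in G_\C$ the function $k\mapsto\Im\log\tilde a(kx)$ is defined only on an open dense subset of $K$, and it may have monodromy. Choose a germ, continue it along all paths in this subset, and write $\Im\log\tilde a(Kx)$ for the set of values obtained. Our main result is that \emph{this set is convex for every $x\in G_\C$}, and Theorem \ref{main} determines it. It suffices to treat simple $G$. Then for every $X\in\a$, starting from the value $X$ at $k={\bf 1}$, we have
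\begin{equation}\label{new}
\Im\log\tilde a(K\exp(iX))=
\begin{cases}
\{X\}&\text{if }2X\in\Lambda,\\
\lambda+\conv(\W.(X-\lambda))&\text{if }2X\notin\Lambda,\ X\in\lambda+\oO,\ \lambda\in\Lambda,\\
\a&\text{otherwise.}
\end{cases}
\end{equation}
For $x\notin G\exp(i\a)K_\C$ the range is again $\a$, unless $xK_\C$ lies on the boundary of a translate of the crown. There it is a translated Weyl polytope with explicitly given faces removed.

We also sharpen (\ref{old}) in its original range. If $P\supseteq AN$ is the minimal parabolic subgroup and $X\in\Omega$ is dominant, then
\begin{equation}\label{schub}
\Im\log\tilde a(\overline{PwP}\exp(iX))=\conv\{v.X:v\le w\}\qquad(w\in\W),
\end{equation}
where $\le$ is the Bruhat order. The longest element $w$ gives (\ref{old}).

The crown is the largest connected $G$-invariant neighbourhood of $G/K$ on which $\tilde a$ has no singularities (see \cite[\S2]{FH}), which explains the hypothesis in (\ref{old}). The closest precedent for (\ref{new}) known to us is due to Horn and Steinberg \cite{HS}; see also \cite{FJ}. They found the same three alternatives for the arguments of the eigenvalues of complex matrices with a given unitary part. By triangularization this yields ``$\supseteq$'' in (\ref{new}) for ${\rm SL}(n,\C)$, modulo the period lattice. The linear analogue of (\ref{schub}) for complex groups is due to Atiyah \cite{A}, and the polytopes in it are studied in \cite{TW}.

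Our methods are not symplectic. As in Kostant's proof of the real theorem \cite{Ko}, subgroups of rank one produce segments in the image which are parallel to coroots. In type $A$ these are the ``pinches'' of \cite{HS}. Combined with a critical point computation of the kind used in \cite{DKV,GK}, they give (\ref{schub}). We then show that, starting from a point of the third kind in (\ref{new}), chains of such segments reach all of $\a$. Finally, a normal form for the $G$-orbits and a study of the monodromy settle the case of arbitrary $x$.

\section{Notation and basic facts}

This section introduces the torus-valued version of $\Im\log\tilde a$ and describes its behaviour under subgroups of rank one.

\subsection{The Iwasawa cell and the crown}
Let $\g=\k+\p$ be a semisimple Lie algebra without compact ideals, with Cartan involution $\theta$ and Killing form $\kappa$. Both are extended complex linearly to $\g_\C$. A bar on elements or complex subvarieties denotes conjugation with respect to $\g$. Let $\g=\n+\a+\k$ be an Iwasawa decomposition, with root spaces $\g^\alpha$ and simple roots $\Pi\subseteq\Sigma$. The groups $G,K,A,N$ and their complexifications are analytic subgroups of the simply connected group $G_\C$. So is the compact form $G_u$, with Lie algebra $\k+i\p$. Put $M=Z_K(\a)$, $P=MAN$ and $\F=P\backslash G=M\backslash K$.

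The coroot $\alpha^\vee\in\a$ is defined by $s_\alpha Y=Y-\alpha(Y)\alpha^\vee$. For $\alpha\in\Pi$ let $\alpha_*=2\alpha$ if this is a root, and $\alpha_*=\alpha$ otherwise. We use the following facts from \cite[Ch.~VII, \S8]{H1}. The lattice
$$\Gamma=\{Y\in\a:\exp(iY)\in K_\C\}\subseteq\Lambda$$
is spanned by the $\pi\alpha^\vee$, $\alpha\in\Sigma$, and has the basis $\pi\alpha_*^\vee$, $\alpha\in\Pi$. The group $\Wa=\W\ltimes\Gamma$ is generated by the reflections in the hyperplanes $\alpha=m\pi$, $m\in\Z$. Each of its orbits meets the closed alcove $\Delta=\{Y:0\le\alpha(Y)\le\pi\ \forall\alpha>0\}$ exactly once. Finally $G_u=K\exp(i\a)K$, and this identifies $K\backslash G_u/K$ with $\a/\Wa$.

Let $Z=G_\C/K_\C$, with base point $o$. On the Zariski open set $Z'=N_\C A_\C.o$ we have the $P$-invariant map
$$\Phi:Z'\to\a/\Gamma,\qquad n\exp(Y_1+iY).o\mapsto Y+\Gamma\qquad(Y_1,Y\in\a).$$
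For $z\in Z$ the set $\F_z=\{Pg\in\F:gz\in Z'\}$ is open and dense in $\F$. Define
$$\Phi_z:\F_z\to\a/\Gamma,\quad Pg\mapsto\Phi(gz),\qquad S(z)=\{Y\in\a:Y+\Gamma\in\Phi_z(\F_z)\}.$$
The set $S(z)$ depends only on the orbit $Gz$. By continuity of $\Phi$,
\begin{equation}\label{closed}
\{z\in Z:S(z)\subseteq C\}\text{ is closed whenever $C\subseteq\a$ is closed.}
\end{equation}
For $\lambda\in\Lambda$ the element $\exp(2i\lambda)$ is central, so $\exp(i\lambda)$ normalizes $K_\C$. Thus $\tau_\lambda(g.o)=g\exp(i\lambda).o$ is a $G_\C$-automorphism of $Z$, and $\Phi\circ\tau_\lambda=\Phi+\lambda$.

The \emph{crown} $\Xi=G\exp(i\Omega).o$ is a contractible domain \cite{AG} contained in $Z'$ \cite[\S2]{FH}. Hence $\Phi|_\Xi$ has a unique lift $\Im\log\tilde a:\Xi\to\a$ which vanishes at $o$. This lift is $P$-invariant and has the value $Y$ at $\exp(iY).o$ for $Y\in\Omega$.

Define $\mu_\alpha\in\a^*$ by $\mu_\alpha(\beta_*^\vee)=2\delta_{\alpha\beta}$ for $\alpha,\beta\in\Pi$. By the Cartan--Helgason theorem \cite[Ch.~V, Th.~4.1]{H2}, the formula $na.o\mapsto a^{-\mu}$ defines a regular function on $Z$ exactly when $\mu\in\sum\Z_{\ge0}\mu_\alpha$. Let $f_\alpha$ be the function belonging to $\mu_\alpha$. It satisfies $f_\alpha(\bar z)=\overline{f_\alpha(z)}$. Being a highest weight vector, it is semi-invariant under the complex parabolic subgroup $Q_\alpha\supseteq P$ whose Levi factor has the simple restricted roots $\Pi\setminus\{\alpha\}$. By the Lie--Kolchin theorem the ideal of $Z\setminus Z'$ contains a monomial in the $f_\alpha$. Therefore
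\begin{equation}\label{cell}
Z'=\{z\in Z:f_\alpha(z)\ne0\ \forall\alpha\in\Pi\}.
\end{equation}

\subsection{Symmetric points}
For $z=g.o$ put $\theta_z=\Ad(g)\theta\Ad(g)^{-1}$, with eigenspaces $\k_z=\Ad(g)\k_\C$ and $\p_z=\Ad(g)\p_\C$. We call $z$ \emph{symmetric} if $\overline{\k_z}=\k_z$, or equivalently if $\theta_z$ preserves $\g$. For the symmetric points on $\partial\Xi$ see \cite[\S2]{KOp}.

\begin{lemma}\label{sym}
A point $z$ is symmetric if and only if $z\in G\exp(iX).o$ for some $X\in\frac12\Lambda$. In this case $S(z)=\Wa.X$.
\end{lemma}
\begin{proof}
The involution at $\exp(iX).o$ is $e^{2i\ad X}\theta$, which preserves $\g$ exactly for $X\in\frac12\Lambda$. Every $G$-orbit contains a point $y=n\exp(iY).o$ with $n\in N_\C$, $Y\in\a$. If $y$ is symmetric, then $\theta_y\n_\C=\Ad(n)\theta\n_\C$ is stable under conjugation. So $n^{-1}\bar n\in N_\C$ normalizes $\theta\n_\C$, which forces $n\in N$. This proves the first assertion.

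It also shows that $\exp(iY).o\in Gz$ for all $Y\in S(z)$. Write $\exp(iY).o=k\exp(V)b.o$ with $k\in K$, $V\in\p$ and $b=\exp(iX)$. Then $\exp(\Ad(b^{-1})V)\in G_uK_\C=G_u\exp(i\k)$. The Cartan decomposition of $G_\C$ gives $\Ad(b^{-1})V\in i\k$. Thus $\exp V$ fixes $b.o$, and $Y\in\Wa.X$. The reverse inclusion follows by applying $N_K(\a)$.
\end{proof}

\subsection{Reduction to rank one}\label{rankone}
Fix $\alpha\in\Pi$ and a representative $w_\alpha\in K$ of $s_\alpha$. Let $N_\alpha=\exp(\g^\alpha+\g^{2\alpha})$, and let $N^\alpha$ be the normal subgroup of $N$ belonging to the other positive roots. By \cite[Ch.~IX, Th.~3.8]{H1} there are positive definite quadratic forms $U\mapsto U^2$ on $\g^\alpha$ and $V\mapsto V^2$ on $\g^{2\alpha}$ such that
$$\log\tilde a(w_\alpha\exp(U+V))=-\tfrac14\log\big((1+U^2)^2+V^2\big)\,\alpha^\vee.$$
Extend these forms holomorphically. Write $z\in Z'$ as $n\exp(U+V)a.o$ with $n\in N^\alpha_\C$, $U\in\g^\alpha_\C$, $V\in\g^{2\alpha}_\C$ and $a\in A_\C$. Put $c=a^{2\alpha}$ and
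$$F(z)=\begin{cases}c+U^2&\text{if }2\alpha\notin\Sigma,\\(c+U^2)^2+V^2&\text{if }2\alpha\in\Sigma.\end{cases}$$
For $z\in G.o$, moving $a$ to the left gives $\log\tilde a(w_\alpha z)=\log a-\frac12\log F(z)\,\alpha_*^\vee$. Hence $f_\beta(w_\alpha z)=F(z)^{\delta_{\alpha\beta}}f_\beta(z)$, first on $G.o$ and then on all of $Z'$. If $F(z)\ne0$, then (\ref{cell}) gives $w_\alpha z\in Z'$, and
\begin{equation}\label{refl}
\Phi(w_\alpha z)=\Phi(z)-\tfrac12\arg F(z)\,\alpha_*^\vee.
\end{equation}

There is a unique element of $N_\alpha$, depending continuously on $z$, which moves $z$ to a point with purely imaginary $U$ and $V$. We call such points \emph{centred}. Let $z$ be centred, and write $U=iuU_0$, $V=ivV_0$ with $u,v\ge0$ and real unit vectors $U_0,V_0$. (If $2\alpha\notin\Sigma$, omit $V_0$ and take $r=0$ below.) The point
$$p(t,r)=Pw_\alpha\exp(tU_0+rV_0)\in\F$$
tends to the base point $P$ as $(t,r)\to\infty$. By (\ref{refl}),
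\begin{equation}\label{path}
\Phi_z(p(t,r))=\Phi(z)-\tfrac12\arg F(t,r)\,\alpha_*^\vee
\end{equation}
whenever $F(t,r)\neq0$. Here $F(t,r)$ equals $q(t)$ or $q(t)^2+(r+iv)^2$ in the two cases, and $q(t)=c+(t+iu)^2$.

Now let $\alpha\in\Sigma$ be arbitrary and $\alpha(Y)\notin\frac\pi2+\pi\Z$. Let $\psi_\alpha(Y)\in(-\frac\pi2,\frac\pi2)$ be the representative of $\alpha(Y)$ modulo $\pi$. The \emph{root segment}
$$I_\alpha(Y)=[\,Y,\ Y-\psi_\alpha(Y)\alpha^\vee\,]$$
joins $Y$ to its mirror image in the nearest hyperplane $\alpha=m\pi$. We leave it undefined if $\alpha(Y)\in\frac\pi2+\pi\Z$.

\begin{lemma}\label{seg}
Let $z\in Z'$, $\Phi(z)=Y+\Gamma$ and $\alpha\in\Pi$.
\begin{enumerate}
\item[(i)] If $I_\alpha(Y)$ is defined, there is a path in $\F_z\cap P\backslash(P\cup Pw_\alpha P)$, starting at $P$, along which the lift of $\Phi_z$ with initial value $Y$ stays in $Y+\R\alpha^\vee$ and covers $I_\alpha(Y)$.
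\item[(ii)] If moreover $2\alpha\in\Sigma$ and $|\psi_\alpha(Y)|>\frac\pi4$, the path can be taken to be a loop along which the lift changes by $\pm\pi\alpha_*^\vee$.
\item[(iii)] In all cases $s_\alpha Y\in S(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $z$ is centred. Put $\psi=\psi_\alpha(Y)$, so that $\arg c=2\psi$. For $\psi=0$ there is nothing to prove. Replacing $(c,t,r)$ by $(\bar c,-t,-r)$ conjugates $F$, so we may assume $\psi>0$. Follow $p(t,0)$ from $t=+\infty$ to $t=0$. Then $\Im q(t)>0$, and $\arg q$ moves from $0$ to $\chi=\arg(c-u^2)\in[2\psi,\pi)$. By (\ref{path}) this proves (i) if $2\alpha\notin\Sigma$.

If $2\alpha\in\Sigma$, we need $\arg F$ to reach $4\psi$. Both factors of $F(t,0)=(q(t)-v)(q(t)+v)$ lie in the upper half plane. So $\arg F$ starts at $0$ and then stays in $(0,2\pi)$. If $2\chi\le\pi$, the final value $\arg(q(0)^2-v^2)$ is at least $2\chi\ge4\psi$. If $2\chi>\pi$, as happens in (ii), continue along $p(0,r)$ from $r=0$ to $r=-\infty$. There $\Im F=\Im(q(0)^2)+2rv<0$, so $\arg F$ tends to $2\pi$ while the path returns to $P$. This proves (i) and (ii).

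Assertion (iii) follows from (i) unless $\alpha(Y)\in\frac\pi2+\pi\Z$. In that case $s_\alpha Y\equiv Y-\frac\pi2\alpha^\vee$ modulo $\Gamma$. If $2\alpha\in\Sigma$, then $\frac\pi2\alpha^\vee\in\Gamma$. Otherwise $F(z)=c-u^2<0$, and (\ref{refl}) applies.
\end{proof}

We call $S\subseteq\a$ \emph{saturated} if it is $\Wa$-invariant and contains all root segments $I_\alpha(Y)$ with $Y\in S$ and $\alpha\in\Sigma$.

\begin{prop}\label{sat}
The set $S(z)$ is saturated for every $z\in Z$.
\end{prop}
\begin{proof}
Apply Lemma \ref{seg} to the points of $Gz\cap Z'$. Part (iii) gives the invariance. So we need only consider the roots $\alpha$ and $2\alpha$ with $\alpha\in\Pi$, and (i) deals with $\alpha$. The segment $I_{2\alpha}(Y)$ equals $I_\alpha(Y)$ if $|\psi_\alpha(Y)|<\frac\pi4$, and it is a point if $\alpha(Y)\in\frac\pi2+\pi\Z$. In the remaining case where it is defined, (ii) shows that $Y+\R\alpha^\vee\subseteq S(z)$.
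\end{proof}

\section{The complex convexity theorem for Schubert varieties}

In this section we prove (\ref{schub}), and with it (\ref{old}). Recall that $\overline{PwP}=\bigcup_{v\le w}PvP$. For dominant $X$ put $C_w(X)=\conv\{v.X:v\le w\}$.

\begin{lemma}\label{bruhat}
Let $X$ be dominant, $\alpha\in\Pi$ and $s_\alpha w<w$. Then every point of $C_w(X)$ lies on a segment $[Y,s_\alpha Y]$ with $Y\in C_{s_\alpha w}(X)$.
\end{lemma}
\begin{proof}
For $v\le w$ let $v'$ be the smaller of $v$ and $s_\alpha v$. Then $v'\le s_\alpha w$ by the lifting property, and $\alpha(v'.X)=|\alpha(v.X)|$. Given a convex combination $Y_1=\sum c_v\,v.X$, put $Y=\sum c_v\,v'.X$. Then $Y_1\in Y+\R\alpha^\vee$ and $|\alpha(Y_1)|\le\alpha(Y)$.
\end{proof}

\begin{lemma}\label{crit}
Let $X\in\Omega$ be dominant, $x=\exp(iX).o$, and let $H\in\a$ be regular. If $g$ is a critical point of $g\mapsto\kappa(H,\Im\log\tilde a(gx))$ on the manifold $PvP$, then $\Im\log\tilde a(gx)=v.X$.
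\end{lemma}
\begin{proof}
Write $gx=na.o$ with $n\in N_\C$, $a\in A_\C$, and put $\xi=\Ad(g^{-1}na)H\in\p_x$. Since $\n_\C+\k_\C$ is orthogonal to $\a$, the derivative of our function along $g\exp(tV)$ at $t=0$ is $\Im\kappa(\xi,V)$. It vanishes for $V\in\m+\a+\n$, so $\Im\xi\in\n$. Thus in the root decomposition $\xi=\xi_0+\sum\xi_\alpha$ the components $\xi_0$ and $\xi_{-\alpha}$, $\alpha>0$, are real. From $\theta_x\xi=-\xi$ we get $\xi_0\in\a$ and $\xi_\alpha=-e^{2i\alpha(X)}\theta\xi_{-\alpha}$. As $\kappa(\xi,\xi)=\kappa(H,H)$ is real,
$$0=\Im\kappa(\xi,\xi)=2\sum_{\alpha>0}\sin(2\alpha(X))\,\|\xi_{-\alpha}\|^2,$$
where $\|V\|^2=-\kappa(V,\theta V)$. Because $0\le2\alpha(X)<\pi$, it follows that $\xi\in\p$ and $[X,\xi]=0$.

Choose $k\in Z_K(X)$ with $\Ad(k)\xi\in\a$. The element $\Ad(n)H=\Ad(g)\xi$ is real and $H$ is regular, so $n\in N$. Now $n^{-1}gk^{-1}\in G$ maps an element of $\a$ to $H$. It therefore normalizes $\a$ and represents some $u\in\W$. Hence $gx\in P\exp(iu.X).o$, and $\Im\log\tilde a(gx)=u.X$. The stabilizer $\W_X$ is generated by simple reflections, so $g\in PuZ_K(X)\subseteq Pu\W_XP$. Thus $v\in u\W_X$.
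\end{proof}

\begin{theorem}\label{schubert}
Let $X\in\Omega$ be dominant and $w\in\W$. Then
$$\Im\log\tilde a(\overline{PwP}\exp(iX))=C_w(X).$$
\end{theorem}
\begin{proof}
The left side is compact. By Lemma \ref{crit} the maximum of $\kappa(H,\cdot)$ on it is attained in $C_w(X)$ for a dense set of $H$. This gives ``$\subseteq$''.

We prove ``$\supseteq$'' by induction on the length of $w$, the case $w={\bf 1}$ being clear. Let $s_\alpha w<w$ with $\alpha\in\Pi$. Every $Y\in C_{s_\alpha w}(X)$ is attained on $\overline{Ps_\alpha wP}$, and $I_\alpha(Y)=[Y,s_\alpha Y]$ because $Y\in\Omega$. By Lemma \ref{seg}(i) all points of this segment are attained on $(P\cup Pw_\alpha P)\overline{Ps_\alpha wP}=\overline{PwP}$. Now use Lemma \ref{bruhat}.
\end{proof}

Taking the longest element and using (\ref{closed}), we obtain
\begin{equation}\label{upper}
S(\exp(iX).o)\subseteq\conv(\W.X)+\Gamma\quad(X\in\oO),\qquad S(z)\subseteq\oO+\Gamma\quad(z\in\overline\Xi).
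\end{equation}

\section{Saturated sets}

Here $\Sigma$ is irreducible. We determine how large a saturated set through a given point has to be. The answer depends on whether the point lies in the closed set
$$\Theta=(\oO+\Lambda)\cup\tfrac12\Lambda.$$
Note that $S+\lambda$ is saturated if $S$ is saturated and $\lambda\in\Lambda$, because $w.\lambda-\lambda\in\Gamma$ for $w\in\W$. Note also that for $0\ne H\in\a$,
\begin{equation}\label{span}
\text{the roots which do not vanish on $H$ span $\a^*$.}
\end{equation}
Indeed, if $\alpha(H)=0$ then $s_\alpha$ permutes these roots. So every root lies in their span or is orthogonal to it.

\subsection{Points of $\oO$}

\begin{lemma}\label{touch}
Let $0\ne\lambda\in\Lambda$. Then $\oO\cap(\lambda+\oO)\subseteq\{\frac12\lambda\}$, and the intersection is empty if $\lambda\in\Gamma$.
\end{lemma}
\begin{proof}
Let $Y$ and $Y-\lambda$ lie in $\oO$. If $\alpha(\lambda)>0$, then $\alpha(\lambda)=\pi$ and $\alpha(Y)=\frac\pi2$. By (\ref{span}), $\lambda=2Y\in2\oO=\W.\Delta$. The only point of $\Gamma$ in $\W.\Delta$ is $0$.
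\end{proof}

A \emph{step} along $\alpha$ is the passage from $Y$ to a point of $I_\alpha(Y)$.

\begin{lemma}\label{perturb}
Let $\Sigma'\subseteq\Sigma$ be a root subsystem. Suppose that each irreducible component of $\Sigma'$ contains a root with $\alpha(X)\notin\frac\pi2\Z$. Then finitely many steps along roots of $\Sigma'$ lead from $X$ to a point $X'$, arbitrarily near $X$, with $\alpha(X')\notin\frac\pi2\Z$ for all $\alpha\in\Sigma'$. There is also such a point $X'$ from which finitely many steps lead to $X$.
\end{lemma}
\begin{proof}
If $X'=X$ does not work, there are non-orthogonal $\alpha,\beta\in\Sigma'$ with $\alpha(X)\notin\frac\pi2\Z$ and $\beta(X)\in\frac\pi2\Z$. For small $\epsilon\ne0$, fewer roots of $\Sigma'$ take values in $\frac\pi2\Z$ at $X_1=X+\epsilon\alpha^\vee$ than at $X$. For one sign of $\epsilon$ we have $X_1\in I_\alpha(X)$, and for the other $X\in I_\alpha(X_1)$. Iterate.
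\end{proof}

\begin{prop}\label{inner}
Let $S$ be saturated, and let $X\in S\cap\oO$ with $X\notin\frac12\Lambda$. Then $\conv(\W.X)\subseteq S$.
\end{prop}
\begin{proof}
Take $X$ dominant. Then $\alpha(X)<\frac\pi2$ for all $\alpha\in\Pi$. Otherwise the bound on the highest root would force the other simple roots to vanish on $X$, and $X$ would lie in $\frac12\Lambda$.

Up to $\W$, a point $Y\in\conv(\W.X)$ lies in the relative interior of a face $C=\conv(\W_J.X)$ with $J\subseteq\Pi$. We may delete from $J$ the components which vanish on $X$. Then Lemma \ref{perturb} applies to the subsystem $\Sigma_J$ spanned by $J$. Steps along its roots do not leave $C$, because $C\subseteq\oO$. So there is $X'\in S\cap C$, arbitrarily near $X$, with $|\alpha(X')|<\frac\pi2$ for all $\alpha\in\Sigma_J$. These inequalities hold throughout $\conv(\W_J.X')$. Repeated use of Lemma \ref{bruhat} for the group $\W_J$ gives $\conv(\W_J.X')\subseteq S$. This set contains $Y$ if $X'$ is near enough to $X$.
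\end{proof}

\subsection{Points outside $\Theta$}
We call $Y$ \emph{generic} if it lies on none of the \emph{walls} $\alpha=m\frac\pi2$, where $\alpha\in\Sigma$ and $m\in\Z$.

\begin{lemma}\label{cone}
If $Y$ is generic and $Y\notin\Omega+\Lambda$, then the vectors $-\psi_\alpha(Y)\alpha^\vee$, $\alpha\in\Sigma$, generate $\a$ as a convex cone.
\end{lemma}
\begin{proof}
Write $\psi_\alpha=\psi_\alpha(Y)$. If the assertion fails, there is $H\ne0$ such that $\psi_\alpha$ has the sign of $\alpha(H)$ whenever $\alpha(H)\ne0$. We claim that $\psi_\alpha+\psi_\beta+\psi_\gamma=0$ for all roots with $\alpha+\beta+\gamma=0$.

The sum lies in $\pi\Z$. If the three roots do not all vanish on $H$, two of its terms have opposite signs. Its absolute value is then less than $\pi$, so it is zero. If they all vanish on $H$, use (\ref{span}) to find a root $\delta$ with $\delta(H)\ne0$ which is not orthogonal to all three. After renaming, $(\delta,\alpha)>0>(\delta,\beta)$. Then $\delta-\alpha$ and $\delta+\beta$ are roots, and the first case gives
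$$\psi_\alpha=\psi_\delta-\psi_{\delta-\alpha},\qquad\psi_\beta=\psi_{\delta+\beta}-\psi_\delta,\qquad\psi_\gamma=\psi_{\delta-\alpha}-\psi_{\delta+\beta}.$$
This proves the claim.

Define $Y_0$ by $\alpha(Y_0)=\psi_\alpha$ for $\alpha\in\Pi$. By the claim and induction on the height, this equation holds for all roots. So $Y_0\in\Omega$ and $Y-Y_0\in\Lambda$, a contradiction.
\end{proof}

\begin{prop}\label{outer}
A saturated set $S$ which is not contained in $\Theta$ equals $\a$.
\end{prop}
\begin{proof}
The system $\Sigma$ is not of type $A_1$, since there $\Theta=\a$. Call the components of the set of generic points \emph{cells}. A cell is either contained in $\Omega+\Lambda$ or disjoint from $\Theta$. In the second case we call it \emph{outer}. By Lemma \ref{perturb}, $S$ meets an outer cell.

(a) \emph{If $S$ meets an outer cell $D$, then $D\subseteq S$.} On $D$ each $\psi_\alpha$ is affine and of constant sign. Let $\Psi$ be the set of roots for which the sign is positive. If $\alpha\in\Psi$, $c\ge0$ and both $Y$ and $Y-c\alpha^\vee$ lie in $D$, then $Y-c\alpha^\vee\in I_\alpha(Y)$. Given $Y\in S\cap D$ and $Y'\in D$, Lemma \ref{cone} lets us write $Y'-Y=-\sum_{\alpha\in\Psi}c_\alpha\alpha^\vee$ with $c_\alpha\ge0$. Add the vectors $-c_\alpha\alpha^\vee/m$ one after another, and repeat this $m$ times. For large $m$ we stay in the open convex set $D$, so $Y'\in S$.

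(b) \emph{If, in addition, $Y_1\in\partial D$ lies on only one wall, then $S$ contains a neighbourhood of $Y_1$.} By Lemma \ref{cone} there is $\gamma\in\Psi$ such that $-\gamma^\vee$ points strictly out of $D$ at $Y_1$. Fix $\epsilon>0$ with $Y_1+\epsilon\gamma^\vee\in D$. At this point $\psi_\gamma\ge2\epsilon$. For all $Y$ near $Y_1$ we thus have $Y+\epsilon\gamma^\vee\in D$ and $Y\in I_\gamma(Y+\epsilon\gamma^\vee)$.

(c) \emph{$S$ contains all outer cells.} For $\lambda\in\Lambda$, the set $\lambda+2\oO$ is the union of the closed $\Wa$-alcoves with vertex $\lambda$. So $\lambda+\oO$ meets the interior $\Delta^\circ$ only if $\lambda$ is a vertex of the simplex $\Delta$. In that case it cuts out the points whose barycentric coordinate at $\lambda$ is at least $\frac12$. Hence $\Delta^\circ\setminus(\oO+\Lambda)$ is open and convex. Any two outer cells in $\Delta$ are therefore joined by a chain of adjacent outer cells. Now use (a), (b) and the invariance under $\Wa$.

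(d) \emph{$S$ contains every generic $Y\in\Omega+\Lambda$.} After translating $S$ we may assume $Y\in\Omega$. The ray from $0$ through $Y$ meets $\partial\Omega$ in a point $Y_1$. This point lies on exactly one wall, that of the highest root for the Weyl chamber of $Y$. As $\Sigma$ is not of type $A_1$, we have $Y_1\notin\frac12\Lambda$. By Lemma \ref{touch} the cell on the other side of the wall is outer. So $Y_1\in S$ by (b) and (c), and Proposition \ref{inner} gives $Y\in\conv(\W.Y_1)\subseteq S$.

(e) Finally let $Y\in\a$ be arbitrary. Some root is a sum of two roots, so there is a root with $\alpha(Y)\notin\frac\pi2+\pi\Z$. Then $Y\in I_\alpha(X)$ for a point $X$ with $\alpha(X)\notin\frac\pi2\Z$. By Lemma \ref{perturb}, finitely many steps lead from a generic point to $X$. Hence $Y\in S$.
\end{proof}

\section{The complex convexity theorem for arbitrary orbits}

Now let $\g$ be simple. We say that $z\in Z$ \emph{winds} if there is a loop $g_t$ in $G$ with $g_tz\in Z'$ such that the loop $\Phi(g_tz)$ is not contractible in $\a/\Gamma$. These points form an open $G$-invariant set. We will find a normal form for all other points, and show that $S(z)=\a$ if $z$ winds.

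\subsection{A normal form}
A \emph{standard triple} $(H,B,T)$ is the image of
$$\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&-1\\1&0\end{pmatrix}$$
under an embedding $\mathfrak{sl}(2,\R)\to\g$. Its relations are $[B,H]=2T$, $[T,H]=2B$ and $[T,B]=-2H$. The elements $E_\pm=\frac12(H\pm T)$ satisfy $[B,E_\pm]=\pm2E_\pm$.

\begin{lemma}\label{sltwo}
Let $(H,B,T)$ be a standard triple with $H\in\a$ dominant. Let $y\in Z'$ with $B\in\k_y$ and $\Phi(y)=Y+\Gamma$. Then:
\begin{enumerate}
\item[(i)] $Y+tH\in S(\exp(iE_+)y)$ for $0<t<\frac\pi2$.
\item[(ii)] $\exp(i\rho T)y$ winds for every real $\rho\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let ${\rm SL}(2,\C)$ act through the triple. Its upper unipotent subgroup maps into $N_\C$, as $H$ is dominant. Suppose that $h\in{\rm SL}(2,\C)$ and that $hBh^{-1}$ has the lower left entry $e^{-2\zeta}$. Then $h\in n\exp(\zeta H)\exp(\C B)$ with $n$ upper unipotent. Hence $hy\in Z'$ and $\Phi(hy)=Y+(\Im\zeta)H+\Gamma$.

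For $h=\exp(\frac\varphi2T)\exp(iE_+)$ the entry is $e^{-i\varphi}-i$, whose argument takes all values in $(-\pi,0)$. For $h=\exp(\frac\varphi2T)\exp(i\rho T)$ it is $\cos(\varphi+2i\rho)$, which runs twice around $0$ for $0\le\varphi\le4\pi$.
\end{proof}

Let $X,H\in\a$ and $x=\exp(iX).o$. We say that $z$ has \emph{type} $(X,H)$ in either of the following cases:
\begin{itemize}
\item $H=0$ and $z\in Gx$; here we put $E_\pm=0$;
\item $H$ belongs to a standard triple $(H,B,T)$ with $B\in\k_x$, and $z\in G\exp(iE_+)x$.
\end{itemize}
Then $z$ also has type $(w.X,w.H)$ for $w\in\W$, and $\tau_\lambda z$ has type $(X+\lambda,H)$. The smooth curve $z_s=\exp(i(E_++sE_-))x$ satisfies $z_0\in Gz$, and
\begin{equation}\label{type}
X+tH\in S(z),\qquad z_{t^2}\in G\exp(i(X+tH)).o\qquad(0<t<\tfrac\pi2).
\end{equation}
This is trivial for $H=0$. Otherwise the first relation follows from Lemma \ref{sltwo}(i) after conjugation by $\W$. The second holds because $\exp(\R B)$ fixes $x$ and conjugates $E_++t^2E_-$ to $tH$.

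The orbit theory in the next proof goes back to Matsuki \cite{Ma}; compare \cite[\S3]{FH} and \cite{Mi}. We include the arguments that we need.

\begin{prop}\label{normal}
If $z$ does not wind, then $z$ has a type.
\end{prop}
\begin{proof}
Let $*$ be the base point of the Hadamard manifold $G_\C/G_u$. For $y=g.o\in Z$ let $d(y)$ be the distance from $*$ to the totally geodesic submanifold $gK_\C*$. Let $\exp(\xi)*$, with $\xi\in\p+i\k$, be its nearest point. Then $y=\exp(\xi)b.o$ with $b\in G_u$ and $\xi\in\Ad(b)\p$, and $d(y)=\|\xi\|$. So the continuous function $d$ is proper. Let $y$ minimize it on the closure of $Gz$. For $V\in\p$ we have
$$\|\xi\|\le d(\exp(tV)y)\le\dist(\exp(-tV)*,\exp(\xi)*).$$
The first variation formula gives $\xi\perp\p$. After moving $y$ by $K$ we thus have
$$y=\exp(iR)x,\qquad x=\exp(iX).o,\quad X\in\a,\quad R\in\k\cap\p_x.$$

Put $\h=\g\cap\k_x$ and $\q=\g\cap\p_x$. Then $\g'=\h+\q$ is the reductive algebra of fixed points of $e^{4i\ad X}$ in $\g$. On it $\theta_x=e^{2i\ad X}\theta$ is an involution commuting with $\theta$. The centralizer of $\a$ in $\q$ is $\a$. Every element of $\p\cap\q$ is conjugate into $\a$ under $\exp(\k\cap\h)$.

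We first show that $R=0$. Otherwise $[R,\a]\ne0$. Let $\t\ni R$ be a maximal abelian subspace of $\k\cap\q$. It has a weight $i\gamma$ on $(\p\cap\g')_\C$ with $\gamma\in\t^*$ and $\gamma(R)\ne0$. The weight space is stable under $V\mapsto-\theta_x\bar V$. So it contains a vector $H+iB\ne0$ with $H\in\p\cap\q$ and $B\in\p\cap\h$. Thus
$$[V,H]=-\gamma(V)B,\qquad[V,B]=\gamma(V)H\qquad(V\in\t).$$
The element $T=\frac12[B,H]\in\k\cap\q$ commutes with $\t$, so it lies in $\t$. From $\kappa(T,V)=\frac12\gamma(V)\kappa(H,H)$ we get $T\ne0$ and $\gamma(T)<0$. After rescaling, $\gamma(T)=-2$ and $(H,B,T)$ is a standard triple. Write $R=\rho T+R'$ with $\gamma(R')=0$. Then $\rho\ne0$, and $R'$ commutes with the triple. So $y=\exp(i\rho T)y'$, where $y'=\exp(iR')x$ and $B\in\k_{y'}$.

Conjugating all data by $\exp(\k\cap\h)$ and then by $N_K(\a)$, we may assume that $H\in\a$ is dominant. Let $L$ be the identity component of $Z_G(H)$. Then $y'\in L_\C.o$, so by (\ref{cell}) and Zariski density there is $l\in L$ with $ly'\in Z'$. By Lemma \ref{sltwo}(ii), applied to the triple conjugated by $l$, the point $ly$ winds. As it lies in the closure of $Gz$, the point $z$ winds too. This contradiction shows that $R=0$.

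So $x$ lies in the closure of $Gz$. The annihilator of $\g+\k_x$ with respect to $\Im\kappa$ is $\q$, and $\kappa$ is non-degenerate on $\q$. Hence $\g+i\q+\k_x=\g_\C$, and the map $G\times\q\to Z$, $(g,E)\mapsto g\exp(iE)x$, is submersive at $({\bf 1},0)$. Therefore $Gz$ contains points $\exp(iE)x$ with arbitrarily small $E\in\q$. The spectrum of $\theta_z\theta_{\bar z}$ is constant on the closure of $Gz$. At $\exp(iE)x$ this operator is the product of the commuting factors $e^{4i\ad E}$ and $e^{4i\ad X}$. For small $E$ it has the same spectrum as $e^{4i\ad X}$ only if $\ad E$ is nilpotent.

If $E=0$, then $z$ has type $(X,0)$. Otherwise we use \cite[\S1]{Se}: under the analytic subgroup of $\h$, a non-zero nilpotent element of $\q$ is conjugate to an element $E$ such that $B=-[E,\theta E]$ satisfies $[B,E]=2E$. Then $H=E-\theta E\in\p\cap\q$, $B\in\h$ and $T=E+\theta E$ form a standard triple with $E_+=E$. It remains to conjugate $H$ into $\a$ by $\exp(\k\cap\h)$.
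\end{proof}

\subsection{Connectedness and monodromy}
We use twice that the real points of a subvariety of $G_\C$ of codimension at least $2$ have real codimension at least $2$ in $G$.

\begin{lemma}\label{wind}
If $z$ winds, then $S(z)=\a$.
\end{lemma}
\begin{proof}
This is clear if $\dim\a=1$, so let $\dim\a\ge2$. By Lemma \ref{sym}, $z$ is not symmetric. We claim that each fibre $\{g\in G:\Phi(gz)=Y+\Gamma\}$ lies in a subvariety of $G_\C$ of codimension at least $2$. On this fibre the regular functions
$$h_\alpha(g)=e^{i\mu_\alpha(Y)}f_\alpha(gz)-e^{-i\mu_\alpha(Y)}f_\alpha(g\bar z)\qquad(\alpha\in\Pi)$$
vanish. The elements of $\g_\C$ which annihilate $g\mapsto f_\alpha(g.o)$ from the right form a proper subalgebra containing $\k_\C$ and stable under conjugation. As $\k$ is maximal in $\g$, this subalgebra is $\k_\C$. So $h_\alpha=0$ would imply $\k_z=\k_{\bar z}$, which is false. Every irreducible component of the zero set of $h_\alpha$ is left invariant under the connected group $Q_\alpha$. For $\alpha\ne\beta$ the groups $Q_\alpha$ and $Q_\beta$ generate $G_\C$. So the zero sets of $h_\alpha$ and $h_\beta$ have no common component, and the claim follows.

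Suppose that $S(z)\ne\a$. Then $S(z)\subseteq\Theta$ by Propositions \ref{sat} and \ref{outer}. Since $\frac12\Lambda/\Gamma$ is finite, we can perturb the winding loop $g_t$ so that $\Phi(g_tz)$ avoids this set. Running through the loop repeatedly and lifting gives an unbounded path in $\Theta\setminus\frac12\Lambda$. But by Lemma \ref{touch} this set is the locally finite disjoint union of the bounded, relatively closed sets $(\lambda+\oO)\setminus\frac12\Lambda$. This is a contradiction.
\end{proof}

\begin{lemma}\label{conn}
If $z$ is not symmetric, then $\F_z$ is connected.
\end{lemma}
\begin{proof}
Let $D$ be an irreducible component of the hypersurface $\{g\in G_\C:gz\notin Z'\}$. It is left invariant under the connected group $P_\C\supseteq P$. If $\bar D\ne D$, then $D\cap G\subseteq D\cap\bar D$ has codimension at least $2$.

If $\bar D=D$, the Lie algebra of the right stabilizer of $D$ is proper and stable under conjugation. It contains $\k_z$, and strictly so because $z$ is not symmetric. Thus $\p_z$ is reducible under $\k_z$. Then $\g$ is Hermitian, and our algebra is one of the two opposite parabolic subalgebras with Levi factor $\k_z$. At most one of these is stable under conjugation, since their intersection is $\k_z$. Hence a single $G$-conjugate $N_1$ of $N$ stabilizes all components with $\bar D=D$ from the right.

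The open $N_1$-orbit in $\F$ is connected and dense. Its preimage in $G$ misses these components, as none of them contains an open subset of $G$. (If there are no such components, take $N_1=N$.) Removing a set of codimension at least $2$ from this orbit leaves a connected dense subset of $\F_z$.
\end{proof}

\begin{lemma}\label{mono}
If $S(z)=\a$, then $\Phi_z$ induces a surjection $\pi_1(\F_z)\to\Gamma$.
\end{lemma}
\begin{proof}
The point $z$ is not symmetric, so $\F_z$ is connected. For each $\alpha\in\Pi$ we need a loop along which a lift of $\Phi_z$ changes by $\pm\pi\alpha_*^\vee$. We may replace $z$ by a point of its orbit with any prescribed value $\Phi(z)=Y+\Gamma$. If $2\alpha\in\Sigma$, use Lemma \ref{seg}(ii). So let $2\alpha\notin\Sigma$, and keep the notation of Subsection \ref{rankone}.

If $\dim\a=1$, take $z$ centred with $\alpha(Y)=\frac\pi2$. Then $c<0$, and $u>0$ by Lemma \ref{sym}. The argument of $q(t)$ changes by $2\pi$ as $t$ runs from $+\infty$ to $-\infty$. So $p(t,0)$ is the required loop.

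If $\dim\a\ge2$, choose $\beta\in\Pi$ with $\alpha(\beta^\vee)<0$. Choose $Y$ with $\beta(Y)=2\epsilon$ and $\alpha(Y)=\frac\pi2-\epsilon$, for a small $\epsilon>0$. Then $\alpha$ reaches $\frac\pi2+\epsilon$ on $I_\beta(Y)$. Take a suitable piece of the path from Lemma \ref{seg}(i) for $\beta$ and lift it to $G$. This gives a path $g_s$, $0\le s\le1$, with $g_sz\in Z'$, along which the coordinate $c_s$ of $g_sz$ avoids $[0,\infty)$ and $\Im c_0>0>\Im c_1$. We may assume that all $g_sz$ are centred for $\alpha$. Then $F(g_sz)=c_s-u_s^2$ avoids $[0,\infty)$ as well.

Let $p_0,p_1$ be the maps $p$ belonging to $g_0z$ and $g_1z$. Follow in turn
\begin{itemize}
\item $p_0(t,0)g_0$ from $t=+\infty$ to $t=0$,
\item $Pw_\alpha g_s$ from $s=0$ to $s=1$,
\item $p_1(t,0)g_1$ from $t=0$ to $t=-\infty$,
\item $Pg_s$ from $s=1$ to $s=0$.
\end{itemize}
This is a loop in $\F_z$. We have $\Im F>0$ on the first piece, $F\notin[0,\infty)$ on the second, and $\Im F<0$ on the third. So $\arg F$ moves from $0$ to $2\pi$. The contributions of $\Phi(g_sz)$ on the second and fourth pieces cancel. By (\ref{refl}) and (\ref{path}) the lift changes by $-\pi\alpha^\vee$.
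\end{proof}

\subsection{The main theorem}
For dominant $X$ recall that
\begin{equation}\label{ineq}
\conv(\W.X)=\{Y\in\a:\mu_\alpha(w.Y)\le\mu_\alpha(X)\ \forall\alpha\in\Pi,\ w\in\W\}.
\end{equation}
Given $H\in\a$, let $C(X,H)$ be the convex subset on which these inequalities are strict for all $\alpha$ with $\mu_\alpha(H)\ne0$. In particular $C(X,0)=\conv(\W.X)$.

\begin{theorem}\label{main}
Let $\g$ be simple and non-compact, and let $z\in G_\C/K_\C$. If $z$ is symmetric, say $z\in G\exp(iX).o$ with $X\in\frac12\Lambda$, then $\Phi_z$ is locally constant with image $\W.X$ modulo $\Gamma$. If $z$ is not symmetric, then $\F_z$ is connected and the following holds.
\begin{enumerate}
\item[(i)] Suppose that $z\in\bigcup_{\lambda\in\Lambda}\tau_\lambda(\overline\Xi)$. Then $z$ has a type $(\lambda+X,H)$ with $\lambda\in\Lambda$ such that $X+tH$ is dominant and lies in $\oO$ for all small $t\ge0$. For any such type, $\Phi_z$ has a continuous lift $\F_z\to\a$ with image
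$$\lambda+C(X,H).$$
\item[(ii)] Otherwise $\Phi_z:\F_z\to\a/\Gamma$ is onto and induces a surjection of fundamental groups. Thus its lift to the universal cover of $\F_z$ has image $\a$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{sym} and \ref{conn} only (i) and (ii) remain. So let $z$ be non-symmetric.

If $z\in\tau_\lambda(\overline\Xi)$, then $S(z)\subseteq\lambda+\oO+\Gamma$ by (\ref{upper}), and $S(z)\ne\a$ by Lemma \ref{touch}. Conversely, suppose that $S(z)\ne\a$. By Lemma \ref{wind} and Proposition \ref{normal}, $z$ has a type $(X',H)$. By (\ref{type}) and Proposition \ref{outer} we have $X'+tH\in S(z)\subseteq\Theta$ for small $t>0$. Moreover
\begin{equation}\label{notsym}
X'+tH\notin\tfrac12\Lambda\qquad\text{for small }t>0.
\end{equation}
This follows from discreteness if $H\ne0$, and from Lemma \ref{sym} if $H=0$. The sets $\lambda+\oO$ are closed and convex and form a locally finite family. So one of them contains $X'+tH$ for all small $t\ge0$. The second relation in (\ref{type}) now gives $z\in\tau_\lambda(\overline\Xi)$. Conjugating $X'$, $H$ and $\lambda$ by $\W$ yields a type as in (i).

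We have shown that $S(z)=\a$ exactly in case (ii). Thus (ii) follows from Lemma \ref{mono}.

It remains to compute the image in (i). Applying $\tau_{-\lambda}$, we may assume $\lambda=0$. Put $C_t=\conv(\W.(X+tH))\subseteq\oO$ for small $t\ge0$. Relation (\ref{notsym}) holds for every type of $z$. So (\ref{type}) and Proposition \ref{inner} give
\begin{equation}\label{lower}
C_t\subseteq S(z)\qquad\text{for small }t>0.
\end{equation}

Now let $Y\in S(z)\cap\oO$, say $\Phi(gz_0)=Y+\Gamma$. The curve $z_s$ is smooth in $s$, so $\Phi(gz_{t^2})=Y+O(t^2)+\Gamma$. By (\ref{type}) and (\ref{upper}) this class meets $C_t$. The $\Gamma$-translates of $\oO$ are at positive distance from each other by Lemma \ref{touch}. Hence $\dist(Y,C_t)=O(t^2)$, and so
\begin{equation}\label{second}
\mu_\alpha(w.Y)\le\mu_\alpha(X)+t\mu_\alpha(H)+O(t^2)\qquad(\alpha\in\Pi,\ w\in\W).
\end{equation}
Letting $t\to0$ gives $Y\in C_0$. By (\ref{lower}) this applies to $Y=X+t_0H$ for a small $t_0>0$. Therefore $\mu_\alpha(H)\le0$ for all $\alpha\in\Pi$. Now (\ref{second}) shows that $S(z)\cap\oO\subseteq C(X,H)$. Conversely, by (\ref{ineq}) every point of $C(X,H)$ lies in $C_t$ for small $t>0$, and hence in $S(z)$.

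Thus $S(z)=C(X,H)+\Gamma$. The lift exists because $\oO\to\a/\Gamma$ is a homeomorphism onto its image.
\end{proof}

In case (ii) the real orbit $Gz$ therefore meets every complex horosphere $N_\C a.o$ with $a\in A_\C$.

\begin{cor}
Let $G$ be semisimple. For every $x\in G_\C$ and every initial germ, the set $\Im\log\tilde a(Kx)$ is convex. If $G$ is simple, then {\rm(\ref{new})} holds for all $X\in\a$.
\end{cor}
\begin{proof}
Put $z=x.o$. Paths in $\F=M\backslash K$ lift to $K$. So the set in question is the image of a lift of $\Phi_z$ to the universal cover of a component of $\F_z$. It is the product of the corresponding sets for the non-compact simple factors, and these are convex by Theorem \ref{main}.

Let $G$ be simple and $z=\exp(iX).o$. The first line of (\ref{new}) is the symmetric case. The second is case (i) with $H=0$, applied to $\tau_{-\lambda}z$. In the third, $X\in S(z)\setminus\Theta$, so $S(z)=\a$ by Proposition \ref{outer} and we are in case (ii).
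\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D. N. Akhiezer and S. G. Gindikin, \emph{On Stein extensions of real symmetric spaces}, Math. Ann. \textbf{286} (1990), 1--12.

\bibitem{A} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{DKV} J. J. Duistermaat, J. A. C. Kolk and V. S. Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. \textbf{49} (1983), 309--398.

\bibitem{FH} G. Fels and A. Huckleberry, \emph{Characterization of cycle domains via Kobayashi hyperbolicity}, arXiv:math/0204341.

\bibitem{FJ} S. Furtado and C. R. Johnson, \emph{Spectral variation under congruence}, Linear Multilinear Algebra \textbf{49} (2001), 243--259.

\bibitem{GK} S. Gindikin and B. Kr\"otz, \emph{Invariant Stein domains in Stein symmetric spaces and a nonlinear complex convexity theorem}, Int. Math. Res. Not. (2002), no.~18, 959--971.

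\bibitem{H1} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{H2} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{HS} A. Horn and R. Steinberg, \emph{Eigenvalues of the unitary part of a matrix}, Pacific J. Math. \textbf{9} (1959), 541--550.

\bibitem{Ko} B. Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 413--455.

\bibitem{KOp} B. Kr\"otz and E. Opdam, \emph{Analysis on the crown domain}, Geom. Funct. Anal. \textbf{18} (2008), 1326--1421.

\bibitem{KO} B. Kr\"otz and M. Otto, \emph{A refinement of the complex convexity theorem via symplectic techniques}, arXiv:math/0401277.

\bibitem{Ma} T. Matsuki, \emph{Double coset decompositions of reductive Lie groups arising from two involutions}, J. Algebra \textbf{197} (1997), 49--91.

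\bibitem{Mi} C. Miebach, \emph{Matsuki's double coset decomposition via gradient maps}, J. Lie Theory \textbf{18} (2008), 555--580.

\bibitem{Se} J. Sekiguchi, \emph{Remarks on real nilpotent orbits of a symmetric pair}, J. Math. Soc. Japan \textbf{39} (1987), 127--138.

\bibitem{TW} E. Tsukerman and L. Williams, \emph{Bruhat interval polytopes}, arXiv:1406.5202.

\end{thebibliography}

\end{document}
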